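\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\newtheorem{claim}{Claim}
\newenvironment{cproof}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand{\NP}{\textsf{NP}}
\newcommand{\Poly}{\textsf{P}}
\newcommand{\IM}{\textsc{$H$-Induced Minor}}
\newcommand{\CT}{\textsc{$H$-Contractibility}}

\title{Induced Minors of Large Minimum Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph $H$ is an induced minor of a graph $G$ if it can be obtained from $G$ by
vertex deletions and edge contractions. For fixed $H$, the \IM{} problem asks
whether this holds for a given $G$. The problem is known to be polynomial-time
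solvable on planar graphs, and on every proper minor-closed class if $H$ is
planar. We show that, unless $\Poly=\NP$, the latter result does not extend to
all $H$. In fact, for \emph{every} non-complete graph $H$ of minimum degree at
least $10^4$, \IM{} is \NP-complete on a proper minor-closed class. As complete
graphs can be detected in polynomial time, this classifies the problem for all
patterns of large minimum degree, and hence for almost all patterns. We obtain the
same dichotomy for contraction to a connected graph of minimum degree at
least~$8$. We also show that linking five terminal pairs by paths at pairwise
distance at least $d$ is \NP-complete on a proper minor-closed class for every
$d\geq 3$.
\end{abstract}

\section{Introduction}\label{sec:intro}

The \emph{contraction} of an edge $uv$ merges $u$ and $v$ into one vertex, which
inherits the neighbors of both. A graph $H$ is an \emph{induced minor} of a graph
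$G$ if some sequence of contractions and vertex deletions turns $G$ into $H$. For
a fixed graph $H$, called the \emph{pattern}, the \IM{} problem is to decide
whether $H$ is an induced minor of the input graph. Disallowing vertex deletions
gives the \CT{} problem. We determine the complexity of both problems for patterns
of large minimum degree.

If edges may be deleted as well, then we obtain the minor relation, and every
fixed pattern can be detected in polynomial time~\cite{RS95}. Induced minors
behave differently. Fellows, Kratochv\'il, Middendorf and Pfeiffer~\cite{FKMP95}
found a graph $H$ for which \IM{} is \NP-complete. Korhonen and
Lokshtanov~\cite{KL24} showed that $H$ can be a tree, and Aboulker, Bonnet,
Picavet and Trotignon~\cite{ABPT25} showed that $H$ can be subcubic. Each of these
patterns was designed for its reduction. Polynomial-time algorithms are known for
several infinite families and for most patterns on at most five vertices
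(see~\cite{DDHP25}), but the classification remains open.

Much more is known when the input excludes a minor. On planar graphs, \IM{} is
solvable in linear time for every $H$~\cite{FKMP95}. Van~'t~Hof, Kami\'nski,
Paulusma, Szeider and Thilikos~\cite{HKPST12} proved that on every proper
minor-closed class the problem is fixed-parameter tractable in $|V(H)|$, provided
that $H$ is planar. Related positive results concern paths that must keep apart.
On graphs of bounded genus, a fixed number of terminal pairs can be linked by
mutually induced paths in polynomial time whenever such paths exist~\cite{KK09}.
Golovach, Stamoulis and Thilikos~\cite{GST23} extended this to model checking for
FO+SDP, which is first-order logic with predicates for paths that are pairwise far
apart. As recorded in~\cite{ABPT25}, the first of these two results, and perhaps
also the second, is believed to hold on all proper minor-closed classes. This
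brings us to the following question:

\smallskip
\noindent
{\it Can every fixed induced minor be detected in polynomial time on every proper
minor-closed class, and if not, which patterns are hard?}

\medskip
\noindent
{\bf Our Results.}
Assuming $\Poly\neq\NP$, the answer to the first part is negative, and almost all
patterns are hard. We prove that if $H$ has $h$ vertices, is not complete, and has
minimum degree at least $10^4$, then \IM{} is \NP-complete on
$K_{h+204}$-minor-free graphs (Theorem~\ref{thm:im}). Thus the complete graphs are
the only tractable patterns of large minimum degree. To our knowledge, this
dichotomy is new even for unrestricted inputs, and so is the special case of a
complete graph minus one edge.

The construction behind this result also shows that, for every $d\geq3$, finding
five paths with prescribed ends at pairwise distance at least $d$ is \NP-complete
on $K_{208}$-minor-free graphs (Theorem~\ref{thm:far}). So a single predicate of
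FO+SDP can be \NP-hard to evaluate on a proper minor-closed class. This rules out
the suggested extension of the theorem of~\cite{GST23}. The case $d=2$ of mutually
induced paths is not covered by our proof.

Finally, we turn to \CT. Brouwer and Veldman~\cite{BV87} proved \NP-completeness
for all connected triangle-free patterns except stars. For a connected pattern on
at most five vertices, the problem is polynomial-time solvable if the pattern has
a dominating vertex and \NP-complete otherwise~\cite{LPW08a,LPW08b}. Hard patterns
with a dominating vertex were found in~\cite{HKPST12}; the smallest of them has
$69$ vertices. We show that every connected non-complete pattern of minimum degree
at least $8$ is hard, however many dominating vertices it has
(Theorem~\ref{thm:con}). An example is $K_{10}$ minus an edge.
Table~\ref{tab:results} gives an overview.

\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|c|}
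\hline
relation & pattern $H$ on $h$ vertices & input graphs & complexity\\
\hline
both & complete & all & \Poly~\cite{RS95}\\
\hline
induced minor & arbitrary & planar & \Poly~\cite{FKMP95}\\
\hline
induced minor & planar & $K_r$-minor-free, $r$ fixed & \Poly~\cite{HKPST12}\\
\hline
induced minor & non-complete, $\delta(H)\geq10^4$ & $K_{h+204}$-minor-free & \NP-c\\
\hline
contraction & connected, non-complete, $\delta(H)\geq8$ & $K_{h+4}$-minor-free & \NP-c\\
\hline
\end{tabular}
\caption{Known results and, in the last two rows, our results.}\label{tab:results}
\end{table}

\medskip
\noindent
{\bf Methods.}
Our counting argument resembles one that Golovach, Morelle and Paulusma~\cite{GMP26} use for
\emph{identification}, the operation that merges two vertices whether or not they
are adjacent. If a graph is only a few identifications away from the target, then
nearly all bags of a witness structure are single vertices, and counting can
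determine what the remaining bags contain. We build a \emph{frame}, a
graph from which $H$ is obtained by four identifications (or by one, for \CT). To
the frame we attach a gadget, through which these identifications must be carried
out by contracting paths. All minors of the gadget are sparse, so no bag fits
inside it, and the counting argument applies to the frame. Attaching a gadget that
cannot itself contain the pattern is also the strategy of~\cite{ABPT25}, where the
gadget is a string graph.

Our main new ingredient is a gadget that excludes a fixed minor. One non-edge of
$H$ suffices to keep one of the four paths off a prescribed set of edges. In
planar graphs, disjoint paths with such restrictions can still be found in
polynomial time~\cite{Sch94}. We show that the problem becomes \NP-hard once short
edges may cross along the outer face, that is, in the presence of a single vortex.

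\medskip
\noindent
{\bf Paper Organization.}
Section~\ref{sec:prelim} contains notation and the known results that we use. We
construct the gadget in Section~\ref{sec:paths}, treat induced minors in
Section~\ref{sec:im}, and treat contractions in Section~\ref{sec:con}. Open
problems are listed in Section~\ref{sec:future}.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple unless stated otherwise. We let
$[p]=\{1,\ldots,p\}$ and $[p,q]=\{p,\ldots,q\}$. The degree of a vertex $v$ in $G$
is $d_G(v)$, and $\delta(G)$ is the minimum degree. For $X\subseteq V(G)$, the set
$N_G(X)$ consists of the vertices outside $X$ with a neighbor in $X$. Two disjoint
vertex sets are \emph{adjacent} if an edge joins them. Disjoint paths are always
vertex-disjoint.

Let $\mathcal W$ be a family of disjoint non-empty subsets of $V(G)$, called
\emph{bags}, each inducing a connected subgraph. The \emph{quotient} of
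$\mathcal W$ is the graph on $\mathcal W$ whose edges are the pairs of adjacent
bags. If the quotient is isomorphic to $H$, then $\mathcal W$ is an
\emph{$H$-witness structure}. The graph $H$ is an induced minor of $G$ exactly
when $G$ has an $H$-witness structure, and $G$ can be contracted to $H$ exactly
when it has one that covers $V(G)$. In particular, both of our problems are in
\NP. The minors of $G$ are, up to isomorphism, the subgraphs of the quotients.

In a quotient of minimum degree at least $3$, no vertex of degree at most $2$ in
$G$ forms a bag on its own. Such a vertex can therefore be deleted, or contracted
into a neighbor in its bag. This gives the following.

\begin{observation}\label{obs:sub}
Let $\Gamma'$ arise from $\Gamma$ by repeatedly duplicating edges, subdividing
edges, and adding vertices of degree at most $1$. Then every minor of $\Gamma'$
with minimum degree at least $3$ is a minor of $\Gamma$.
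\end{observation}

We use three known results.

\begin{proposition}[\cite{RS95}]\label{prop:minor}
For every fixed $h$, one can decide in polynomial time whether a graph has a
$K_h$-minor.
\end{proposition}

A $K_h$-minor is always an induced minor. Moreover, a graph can be contracted to
$K_h$ if and only if it is connected and has a $K_h$-minor. Hence both of our
problems are in \Poly{} when $H$ is complete.

\begin{proposition}[\cite{RS84}]\label{prop:radius}
If all vertices of a planar graph are within distance $r$ of one vertex, then its
treewidth is at most $3r+1$.
\end{proposition}

\begin{proposition}[\cite{BK12}]\label{prop:sat}
\textsc{$3$-Satisfiability} is \NP-complete for formulas of the following kind.
Each clause has only positive or only negative literals. The variable-clause
incidence graph is drawn in the plane without crossings, with the variables on a
horizontal line, the positive clauses and their edges above the line, and the
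negative clauses and their edges below it.
\end{proposition}

\section{Disjoint Paths in Graphs Excluding a Minor}\label{sec:paths}

In this section, we encode satisfiability by four disjoint paths in a graph all of
whose minors are sparse.

\subsection{Planar Graphs with Short Crossing Edges}

It is well known that adding a vortex to a planar graph does not create large
complete minors (see~\cite{JW13}). We prove the explicit bound that we need, using
the standard way of adding a vortex to a tree decomposition (see~\cite{Gro03}).

\begin{lemma}\label{lem:sparse}
Let $\Gamma_0$ be drawn without crossings in a closed disk, with the vertices
$v_1,\ldots,v_L$ on the boundary in this order. Let $\Gamma$ be obtained from
$\Gamma_0$ by adding edges $v_iv_j$ with $|i-j|\leq8$. Then every non-empty minor
of $\Gamma$ has a vertex of degree at most $202$.
\end{lemma}

\begin{proof}
It suffices to show that the quotient $M$ of a family of $p$ bags in $\Gamma$ has
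at most $101p$ edges. Let $O=\{v_1,\ldots,v_L\}$. Call a bag \emph{outer} if it
meets $O$, and \emph{near} if it is not outer but is adjacent to an outer bag.
Since $\Gamma-O$ is planar, at most $3p$ edges of $M$ join two bags that are not
outer. All other edges belong to the subgraph $M'$ induced by the outer and near
bags.

Add to $\Gamma_0$ the edges of the path $v_1\cdots v_L$ and a new vertex $o$
adjacent to all of $O$. The result is planar. Delete every vertex outside
$O\cup\{o\}$ that is in no outer or near bag. Then contract each near bag, and
each component of $\Gamma[W\setminus O]$ for every outer bag $W$, to a single
vertex. These contractions use only edges of $\Gamma_0$, so we obtain a planar
graph $J$. Each contracted component of an outer bag has a neighbor in $O$. Each
near bag is adjacent to $O$ or to such a component. Hence all vertices of $J$ are
within distance $3$ of $o$. By Proposition~\ref{prop:radius}, $J$ has a tree
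decomposition whose sets have size at most $11$.

For every $i$, add those of $v_{i+1},\ldots,v_{i+8}$ that exist to each set that
originally contains $v_i$. As $v_1\cdots v_L$ is a path in $J$, the sets
containing any given vertex still form a subtree. We obtain a tree decomposition
of width at most $98$ of the graph formed by $J$ and the edges of
$E(\Gamma)\setminus E(\Gamma_0)$. This graph has $M'$ as a minor. Therefore $M'$
has treewidth at most $98$, and so it has at most $98p$ edges.
\end{proof}

\subsection{Four Paths, One of Them Restricted}

\begin{lemma}\label{lem:gadget}
Given a CNF formula $\varphi$, one can construct in polynomial time a graph
$\Gamma$ with a set of \emph{red} edges and two disjoint sets of four
\emph{terminals}, $S=\{s_1,\ldots,s_4\}$ and $T=\{t_1,\ldots,t_4\}$, such that the
following hold.
\begin{itemize}
\item[(a)] If $\varphi$ is satisfiable, then $\Gamma$ has disjoint paths
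$P_1,\ldots,P_4$, where $P_i$ joins $s_i$ to $t_i$ and $P_1$ has no red edge.
\item[(b)] If $\Gamma$ has disjoint paths $P_1,\ldots,P_4$, where $P_i$ joins
$s_i$ to some vertex of $T$ and $P_1$ has no red edge, then $\varphi$ is
satisfiable.
\item[(c)] Every non-empty minor of $\Gamma$ has a vertex of degree at most $202$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\varphi$ have variables $x_1,\ldots,x_n$ and clauses $C_1,\ldots,C_m$, where
$m\geq1$. By adding an unused variable if necessary, we make $n$ odd. The graph
has $N=5n-1$ rows, numbered from $1$ to $N$. For $i\in[n]$, the rows
$5i-4,\ldots,5i-1$ form \emph{corridor} $i$. Row $5i-3$ is the row of the literal
$x_i$, row $5i-2$ is the row of $\overline{x}_i$, and rows $5i-4$ and $5i-1$ are
\emph{buffers}. For $i\in[n-1]$, row $5i$ is a \emph{wall}. We first construct a
graph $\Gamma_0$.
\begin{itemize}
\item For $r\in[N]$ and $j\in[0,m]$, create a \emph{junction} $p(r,j)$.
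\item For $r\in[N-1]$ and $j\in[m]$, create a \emph{shared vertex} $q(r,j)$
adjacent to $p(r,j-1)$, $p(r,j)$, $p(r+1,j-1)$ and $p(r+1,j)$.
\item If $r$ is the row of a literal of $C_j$, add the \emph{bypass} edge
$p(r,j-1)p(r,j)$.
\item Add the eight terminals as isolated vertices.
\end{itemize}
For $i\in[n]$ and $j\in[0,m]$, let
\[
X_{i,j}=\{p(5i-3,j),p(5i-2,j)\}\quad\text{and}\quad
Y_{i,j}=\{p(r,j)\mid r\in[5i-4,5i-1]\}.
\]
We obtain $\Gamma$ from $\Gamma_0$ as follows.
\begin{itemize}
\item Add all edges between $S$ and $Y_{1,0}$, and all edges between $T$ and
$Y_{n,m}$.
\item For $i\in[n-1]$, join $p(5i,m)$ to both vertices of $X_{i,m}$, and join
$p(5i,0)$ to both vertices of $X_{i+1,0}$. These edges are the \emph{wall links}.
\item For $i\in[n-1]$, add all edges between $Y_{i,m}$ and $Y_{i+1,m}$ if $i$ is
odd, and all edges between $Y_{i,0}$ and $Y_{i+1,0}$ if $i$ is even. These are the
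\emph{corridor links}.
\end{itemize}
The red edges are the bypasses, the corridor links, and all edges incident with a
junction of a buffer.

\smallskip
We first prove (c). Place $p(r,j)$ at the point $(j,r)$ and $q(r,j)$ at
$(j-\frac12,r+\frac12)$, and draw the edges of $\Gamma_0$ as straight segments.
This is a drawing without crossings in the rectangle with corners $(0,0)$ and
$(m,N+1)$. The terminals can be placed on the boundary so that the order along it
is
\[
s_1,\ldots,s_4,\ p(1,0),\ldots,p(N,0),\ t_1,\ldots,t_4,\ p(N,m),\ldots,p(1,m).
\]
The ends of each edge of $E(\Gamma)\setminus E(\Gamma_0)$ are at most $8$
positions apart in this list. Hence Lemma~\ref{lem:sparse} applies.

\smallskip
To prove (a), fix a satisfying assignment. For $j\in[m]$, let $r_j$ be the row of
a true literal of $C_j$. For each row $r$, we define a path $R_r$ through
$p(r,0),\ldots,p(r,m)$. Between $p(r,j-1)$ and $p(r,j)$, it uses $q(r,j)$ if
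$r<r_j$, the bypass if $r=r_j$, and $q(r-1,j)$ if $r>r_j$. These $N$ paths are
disjoint, and $R_r$ has no red edge if $r$ is a wall or the row of a false
literal.

The path $P_1$ starts at $s_1$. For $i=1,\ldots,n$, it traverses the path of the
false literal of corridor $i$ from column $0$ to column $m$, and if $i<n$, it
returns to column $0$ along $R_{5i}$. Consecutive pieces are joined by wall links,
and the last piece is followed by $t_1$. This path has no red edge. Three row
paths remain in each corridor. The corridor links combine them into three disjoint
paths, which cross the odd corridors from column $0$ to column $m$ and the even
corridors in the other direction. As $n$ is odd, they lead from $Y_{1,0}$ to
$Y_{n,m}$. Adding the remaining terminals gives $P_2,P_3,P_4$.

\smallskip
To prove (b), let $P_1,\ldots,P_4$ be as stated there. Every terminal is an end of
one of the paths, so no terminal is an internal vertex. A \emph{step} is a subpath
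of some $P_i$ between two junctions that has no junction in its interior. Thus a
step is a single edge, or it consists of two edges through a shared vertex.

\begin{claim}\label{cl:steps}
For all $i\in[n]$ and $j\in[m]$, each of the four paths has exactly one vertex in
$Y_{i,j-1}$ and exactly one in $Y_{i,j}$, and these two vertices are joined by a
step. For $P_1$, they lie in $X_{i,j-1}$ and $X_{i,j}$. If $i<n$, then $P_1$ also
has a step between $p(5i,j-1)$ and $p(5i,j)$.
\end{claim}

\begin{cproof}
Consider the list
\[
X_{1,0},\ldots,X_{1,m},\ \{p(5,m)\},\ldots,\{p(5,0)\},\
X_{2,0},\ldots,X_{2,m},\ \{p(10,m)\},\ \ldots,\ X_{n,m}.
\]
As $P_1$ has no red edge, it avoids the junctions of the buffers. So all its
junctions belong to sets of this list, the first one to $X_{1,0}$ and the last one
to $X_{n,m}$. A step of $P_1$ is a wall link or passes through a shared vertex.
The rows next to a wall are buffers, so in the second case the step stays within
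one wall or within the two literal rows of one corridor. In both cases, its ends
lie in equal or consecutive sets of the list. Hence $P_1$ meets every set of the
list. In particular, it contains all junctions of all walls.

It follows that the other three paths have all their junctions in the sets of the
list
\[
Y_{1,0},\ldots,Y_{1,m},\ Y_{2,m},\ldots,Y_{2,0},\ Y_{3,0},\ \ldots,\ Y_{n,m}.
\]
Each of their steps is a corridor link, is a bypass, or passes through a shared
vertex and stays within one corridor. Again, its ends lie in equal or consecutive
sets. Hence each of these paths meets every $Y_{i,j}$.

We now have four disjoint paths that all meet the four-element set $Y_{i,j}$, so
each meets it exactly once. Therefore every path meets each set of its list
exactly once, and it must visit these sets in order.
\end{cproof}

Fix $j\in[m]$. Claim~\ref{cl:steps} gives $4n+(n-1)=N$ disjoint steps between
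columns $j-1$ and $j$. They join $p(r,j-1)$ to $p(\sigma(r),j)$ for a permutation
$\sigma$ of $[N]$ with $|\sigma(r)-r|\leq1$ for all $r$. Suppose that $\sigma$ is
not the identity, and let $r$ be the smallest row that it moves. Then
$\sigma(r)=r+1$ and $\sigma(r+1)=r$. Both of these steps use $q(r,j)$, which is
impossible. So every one of the $N$ steps stays in its row.

Consequently, the junctions of $P_1$ in corridor $i$ are exactly those of one
literal row. We make this literal false and its negation true. For each $j\in[m]$,
there are $N$ steps between columns $j-1$ and $j$, but only $N-1$ shared vertices
$q(r,j)$. Hence one of the steps is a bypass. It is red, so it is not on $P_1$,
and its row belongs to a true literal. This literal occurs in $C_j$. Thus
$\varphi$ is satisfied.
\end{proof}

\subsection{Paths That Are Far Apart}

We give a first application of Lemma~\ref{lem:gadget}.

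\begin{theorem}\label{thm:far}
Let $d\geq3$ be fixed. Given a $K_{208}$-minor-free graph $G$ and terminal pairs
$(s_i,t_i)$ for $i\in[5]$, it is \NP-complete to decide whether there are
$s_i$-$t_i$-paths $P_i$, for $i\in[5]$, that are pairwise at distance at least $d$
in $G$.
\end{theorem}

\begin{proof}
Membership in \NP{} is clear. Given a CNF formula $\varphi$, take the graph
$\Gamma$ of Lemma~\ref{lem:gadget}. Replace each red edge by three parallel
copies, labeled $2$, $3$ and $4$. Then replace every edge by a path of length
$2d$, and call the result $\Gamma^*$. We obtain $G$ as follows.
\begin{itemize}
\item Add two new adjacent vertices $s_5$ and $t_5$.
\item For each copy of a red edge, with label $i$ say, join the middle vertex of
its path to $s_i$ by a new path of length $d-1$, called a \emph{guard}.
\item On each guard, choose an internal vertex, called its \emph{lock}, and join
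it to $s_5$ by a new path of length $d-1$.
\end{itemize}
By Observation~\ref{obs:sub} and Lemma~\ref{lem:gadget}(c), the graph
$G-\{s_2,s_3,s_4,s_5\}$ has no $K_{204}$-minor. So $G$ has no $K_{208}$-minor.

Suppose that $\varphi$ is satisfiable. Transfer the paths of
Lemma~\ref{lem:gadget}(a) to $\Gamma^*$, letting $P_i$ use the copies with label
$i$, and let $P_5$ be the edge $s_5t_5$. The distance between $P_5$ and $\Gamma^*$
is at least $d$. Within $\Gamma^*$, the paths $P_1,\ldots,P_4$ are pairwise at
distance at least $2d$. A path of length less than $d$ that has both ends in
$\Gamma^*$ but is not contained in $\Gamma^*$ must be a guard. One end of a guard
is some $s_i$, and its other end lies on none of our paths except possibly $P_i$.
Hence the five paths are as required.

Conversely, suppose that five such paths exist. Then $P_1,\ldots,P_4$ avoid $s_5$
and all locks, since these vertices are within distance $d-1$ of $s_5$. Therefore
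these four paths lie in $\Gamma^*$. The middle vertex of each copy of a red edge
is within distance $d-1$ of $s_2$, $s_3$ or $s_4$, so it is not on $P_1$. By
Lemma~\ref{lem:gadget}(b), $\varphi$ is satisfiable.
\end{proof}

\section{Induced Minors of Large Minimum Degree}\label{sec:im}

In this section, we prove our main result. The frame is obtained by splitting four
vertices $u_1,\ldots,u_4$ of $H$: each $u_i$ hands over a set $Q_i$ of its
neighbors to a new vertex $t_i$. Identifying $u_i$ with $t_i$ for all $i$ restores
$H$. As we know almost nothing about $H$, we have to make sure that merging the
vertices $t_i$ with other vertices does not produce a copy of $H$ by accident.

\subsection{Choosing the Frame}

\begin{lemma}\label{lem:frame}
Let $H$ be a graph with $\delta(H)\geq10^4$, and let $B=\{u_1,u_2,u_3,u_4,b\}$ be
a set of five vertices of $H$. Then there are disjoint sets
$Q_i\subseteq N_H(u_i)\setminus B$, for $i\in[4]$, such that for every $i\in[4]$,
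\begin{itemize}
\item[(i)] $18\leq|Q_i|\leq333$,
\item[(ii)] each of $u_1,\ldots,u_4$ is adjacent to all vertices of $Q_i$ or to
none of them, and
\item[(iii)] no vertex of $B\cup Q_1\cup\dots\cup Q_4$ has its degree in
$[\,d_H(u_i)-|Q_i|,\ d_H(u_i)-|Q_i|+8\,]$.
\end{itemize}
\end{lemma}

\begin{proof}
We first choose, one after another, disjoint sets
$A_i\subseteq N_H(u_i)\setminus B$ of size $666$ that satisfy (ii). When we come
to $A_i$, at least $10^4-4-3\cdot666>8\cdot666$ neighbors of $u_i$ are available.
They fall into eight classes according to their adjacency to the other three
vertices $u_j$, and we take $A_i$ from a largest class. Let
$A=A_1\cup\dots\cup A_4$.

Fix $i\in[4]$. The $36$ intervals $[d_H(u_i)-k,\ d_H(u_i)-k+8]$ with
$k\in\{18,27,\ldots,333\}$ are disjoint, and none contains $d_H(u_i)$. So at least
$32$ of them contain the degree of no vertex of $B$. One of these contains the
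degrees of at most $\lfloor 4\cdot666/32\rfloor=83$ vertices of $A$. Let $k_i$ be
its value of $k$, and mark those vertices of $A$.

Over all four values of $i$, we mark at most $332$ vertices. So each $A_i$ has at
least $334$ unmarked vertices, and we let $Q_i$ consist of $k_i$ of them.
\end{proof}

\subsection{The Dichotomy}

\begin{theorem}\label{thm:im}
Let $H$ be a graph on $h$ vertices with $\delta(H)\geq10^4$. If $H$ is complete,
then \IM{} is polynomial-time solvable. Otherwise, it is \NP-complete, even on
$K_{h+204}$-minor-free graphs.
\end{theorem}

\begin{proof}
The first statement follows from Proposition~\ref{prop:minor}. Assume that $H$ is
not complete. Choose distinct non-adjacent vertices $u_1$ and $b$, and three
distinct neighbors $u_2,u_3,u_4$ of $b$. Let $B=\{u_1,u_2,u_3,u_4,b\}$, take
$Q_1,\ldots,Q_4$ from Lemma~\ref{lem:frame}, and let
$D=B\cup Q_1\cup\dots\cup Q_4$. Then $|D|\leq1337$. Let $H_0$ be obtained from $H$
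by deleting the edges between $u_i$ and $Q_i$ for every $i\in[4]$.

We reduce from \textsc{Satisfiability}. Given a CNF formula $\varphi$, let
$\Gamma$ be the graph of Lemma~\ref{lem:gadget}, and let $\Gamma'$ be obtained by
subdividing every edge of $\Gamma$ once. A vertex that subdivides a red edge is
called \emph{red}. We construct $G$ as follows.
\begin{itemize}
\item Take disjoint copies of $H_0$ and $\Gamma'$, and identify $s_i$ with $u_i$
for every $i\in[4]$.
\item For every $i\in[4]$, join $t_i$ to all vertices of $Q_i$.
\item Join $b$ to all red vertices.
\end{itemize}
Let $I=V(\Gamma')\setminus(S\cup T)$. The sets $V(H)$, $T$ and $I$ partition
$V(G)$, and
\begin{equation}\label{eq:boundary}
N_G(I)\subseteq B\cup T,\qquad N_G(I\cup T)\subseteq D.
\end{equation}
The graph $G-V(H)$ is a subgraph of $\Gamma'$. By Observation~\ref{obs:sub} and
Lemma~\ref{lem:gadget}(c), each of its non-empty minors has a vertex of degree at
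most $202$. In particular, $G$ has no $K_{h+204}$-minor. We show that $H$ is an
induced minor of $G$ if and only if $\varphi$ is satisfiable.

\smallskip
Suppose that $\varphi$ is satisfiable, and consider the paths of
Lemma~\ref{lem:gadget}(a) as paths in $\Gamma'$. Let the bag of $u_i$ be $V(P_i)$,
and let every other vertex of $H$ form a bag on its own. A subdivision vertex on
$P_i$ has both of its $\Gamma'$-neighbors on $P_i$, so no edge of $\Gamma'$ joins
two bags. The edges between $t_i$ and $Q_i$ restore the edges deleted from $H$.
The edges from $b$ to red vertices create no new adjacency, because $P_1$ has no
red vertex and $u_2,u_3,u_4$ are neighbors of $b$ in $H$. Hence we have an
$H$-witness structure.

\smallskip
Conversely, let $\mathcal W$ be an $H$-witness structure of $G$.

\begin{claim}\label{cl:one}
Every bag contains exactly one vertex of $V(H)$, and every vertex of $V(H)$ is in
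a bag.
\end{claim}

\begin{cproof}
There are $h$ disjoint bags, so it suffices to show that each of them meets
$V(H)$. Suppose that the family $\mathcal X$ of bags contained in $I\cup T$ is
non-empty. Its quotient is a minor of $G-V(H)$. So some $X\in\mathcal X$ is
adjacent to at most $202$ bags of $\mathcal X$. Any other bag adjacent to $X$ is
connected and meets $V(H)$, so by~\eqref{eq:boundary} it contains a vertex of $D$.
Thus $X$ is adjacent to at most $202+1337<\delta(H)$ bags, a contradiction.
\end{cproof}

For $v\in V(H)$, let $W(v)$ be the bag containing $v$. Let $H'$ be the graph on
$V(H)$ in which $v$ and $w$ are adjacent if $W(v)$ and $W(w)$ are. Then $H'$
contains $H_0$. It is isomorphic to $H$, although the identity map need not be an
isomorphism. If $v\notin D$, then $N_G(v)=N_H(v)$. In this case $W(v)=\{v\}$ and
$d_{H'}(v)=d_H(v)$.

\begin{claim}\label{cl:terminal}
For every $i\in[4]$, the bag $W(u_i)$ contains a vertex of $T$.
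\end{claim}

\begin{cproof}
Suppose that $W(u_i)\subseteq\{u_i\}\cup I$. Let $v$ be adjacent to $u_i$ in $H'$
but not in $H_0$. Since $u_i$ has no neighbor in $T$, an edge between $W(u_i)$ and
$W(v)$ has an end in $I$. The bag $W(v)$ is connected and not contained in $I$. So
by~\eqref{eq:boundary}, it contains one of the eight vertices of
$(B\cup T)\setminus\{u_i\}$. Hence there are at most eight such vertices $v$, and
$k=d_{H'}(u_i)$ satisfies
\[
d_H(u_i)-|Q_i|\ \leq\ k\ \leq\ d_H(u_i)-|Q_i|+8.
\]
By Lemma~\ref{lem:frame}(iii), all vertices of degree $k$ in $H$ lie outside $D$,
so they have degree $k$ in $H'$ as well. In addition, $u_i\in D$ has degree $k$ in
$H'$. Thus $H'$ has more vertices of degree $k$ than $H$, a contradiction.
\end{cproof}

By Claim~\ref{cl:terminal}, there is a permutation $\pi$ of $[4]$ with
$W(u_i)\cap T=\{t_{\pi(i)}\}$ for every $i\in[4]$.

\begin{claim}\label{cl:nonadj}
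The bags $W(u_1)$ and $W(b)$ are not adjacent.
\end{claim}

\begin{cproof}
For $v\notin B$, the bag $W(v)$ avoids $B\cup T$, so $W(v)=\{v\}$
by~\eqref{eq:boundary}. Therefore $E(H')$ consists of $E(H_0)$, the set
$E_\pi=\{u_iv\mid i\in[4],\ v\in Q_{\pi(i)}\}$, and at most $\binom52=10$ further
edges, which have both ends in $B$. Note that $|E(H_0)|+|E_\pi|=|E(H)|$.

Suppose that some edge $u_iv\in E_\pi$ belongs to $H_0$. Then $\pi(i)\neq i$. By
Lemma~\ref{lem:frame}(ii), and since $Q_{\pi(i)}$ is disjoint from $Q_i$, all
edges between $u_i$ and $Q_{\pi(i)}$ belong to $H_0$. This gives
$|E(H')|\leq|E(H)|-18+10$, a contradiction. Hence $E(H_0)$ and $E_\pi$ are
disjoint, and together they account for all $|E(H)|$ edges of $H'$. Neither set
contains $u_1b$.
\end{cproof}

Each bag $W(u_i)$ induces a connected subgraph of $\Gamma'$, so it contains a path
from $s_i$ to $t_{\pi(i)}$. These four paths are disjoint. By
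Claim~\ref{cl:nonadj}, the first of them has no red vertex. The corresponding
paths of $\Gamma$ satisfy the condition of Lemma~\ref{lem:gadget}(b), and so
$\varphi$ is satisfiable.
\end{proof}

Taking any one non-complete pattern in Theorem~\ref{thm:im} answers the first part
of our question. Moreover, a uniformly random graph on $[h]$ is non-complete and
has minimum degree at least $10^4$ with probability tending to $1$.

\begin{corollary}\label{cor:im}
There are a graph $H$ and a proper minor-closed class on which \IM{} is
\NP-complete. The proportion of graphs $H$ on $[h]$ for which such a class exists
tends to $1$ as $h\to\infty$.
\end{corollary}

\section{Contraction to Graphs of Large Minimum Degree}\label{sec:con}

When vertices cannot be deleted, one identification and a planar gadget are
enough, and the degree bound becomes much smaller. The gadget is a planar version
of the one used by van~'t~Hof, Paulusma and Woeginger~\cite{HPW09} for
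partitioning a graph into two connected parts.

\begin{theorem}\label{thm:con}
Let $H$ be a connected graph on $h$ vertices with $\delta(H)\geq8$. If $H$ is
complete, then \CT{} is polynomial-time solvable. Otherwise, it is \NP-complete,
even on $K_{h+4}$-minor-free graphs.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:minor}, we may assume that $H$ is not complete. Let $a$
be a vertex of degree $\delta=\delta(H)$. As $H$ is connected and not complete,
some vertex $b$ is at distance $2$ from $a$. Let $c$ be a common neighbor of $a$
and $b$. Partition $N_H(a)\setminus\{c\}$ into sets $N_1$ and $N_2$ of size at
most $\delta/2$.

Let $\varphi$ be a formula as in Proposition~\ref{prop:sat}, with variables
$x_1,\ldots,x_n$. The graph $\Gamma$ has vertices $w_0,\ldots,w_n$, one vertex for
each literal, and one vertex for each clause. Both $x_i$ and $\overline{x}_i$ are
adjacent to $w_{i-1}$ and $w_i$, and each clause is adjacent to its literals. We
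number the variables along the horizontal line, place the vertices $w_i$ on the
line, and place $x_i$ just above and $\overline{x}_i$ just below it. This shows
that $\Gamma$ is planar. Let $s=w_0$ and $t=w_n$. We construct $G$ from disjoint
copies of $H-a$ and $\Gamma$.
\begin{itemize}
\item Join $s$ to all of $N_1\cup\{c\}$, and join $t$ to all of $N_2$.
\item Join $c$ to all literals, and join $b$ to all clauses.
\end{itemize}
Deleting the $h-1$ vertices of $H-a$ leaves a planar graph, so $G$ has no
$K_{h+4}$-minor. Let $F=V(H-a)\cup\{s,t\}$ and $I=V(G)\setminus F$. Then $|F|=h+1$
and $N_G(I)\subseteq\{s,t,b,c\}$.

Suppose that $\varphi$ has a satisfying assignment. Let the bag of $a$ consist of
$w_0,\ldots,w_n$ and the false literals. Let the bag of $c$ consist of $c$, the
true literals and the clauses. Let every other vertex form a bag on its own. All
bags are connected, and the bag of $a$ contains no neighbor of $b$. It follows
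that $G$ can be contracted to $H$.

Conversely, let $\mathcal W$ be an $H$-witness structure that covers $V(G)$.

\begin{claim}\label{cl:inner}
No bag is contained in $I$.
\end{claim}

\begin{cproof}
Call such a bag \emph{inner}, and suppose that one exists. Delete from $\Gamma$
all vertices that share a bag with $b$ or $c$. For each of the other bags $W$,
contract every component of $\Gamma[W\cap V(\Gamma)]$ to a single vertex. If $W$
is not inner, then each of these components contains $s$ or $t$. We thus obtain a
planar graph $J$ whose vertices are the inner bags and at most two others.

Some inner bag has degree at most $5$ in $J$. This is clear if $|V(J)|\leq6$.
Otherwise, extend $J$ to a triangulation $J'$. Then $\sum_v(6-d_{J'}(v))=12$, and
the vertices that are not inner bags contribute at most $3$ each. So some inner
bag contributes a positive amount. Counting also the bags of $b$ and $c$, this
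inner bag is adjacent to at most $7<\delta$ bags, a contradiction.
\end{cproof}

By Claim~\ref{cl:inner}, one bag contains two vertices of $F$, and every other bag
contains exactly one. Suppose that $s$ and $t$ are in different bags. Then one of
them is the only vertex of $F$ in its bag. If this is $s$, then every adjacent bag
contains a vertex of $N_1\cup\{t,b,c\}$. If it is $t$, then every adjacent bag
contains a vertex of $N_2\cup\{s,b,c\}$. Both cases are impossible, since
$\delta/2+3<\delta$.

So $s$ and $t$ share a bag, which we call $W(a)$. For $v\in V(H-a)$, let $W(v)$ be
the bag containing $v$. The map $v\mapsto W(v)$ is a bijection that sends edges of
$H$ to edges of the quotient. As the quotient has exactly $|E(H)|$ edges, the map
is an isomorphism. In particular, $W(a)$ and $W(b)$ are not adjacent.

It follows that $W(a)$ contains no clause. As $W(a)$ is a connected subset of
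$V(\Gamma)$ containing $s$ and $t$, it contains at least one literal of every
variable. We can therefore choose an assignment in which all literals outside
$W(a)$ are true. Suppose that a clause $z$ has all its literals in $W(a)$. Every
vertex of $I$ lies in $W(a)\cup W(b)\cup W(c)$. We know that $z\notin W(a)$. Also,
$z\notin W(b)$ because $z$ has a neighbor in $W(a)$, and $z\notin W(c)$ because
$z$ has no neighbor in $W(c)$. This contradiction shows that every clause has a
true literal.
\end{proof}

\begin{corollary}\label{cor:join}
Let $H$ be obtained from a non-complete graph by adding $k$ dominating vertices.
Then \CT{} is \NP-complete if $k\geq8$, and \IM{} is \NP-complete if $k\geq10^4$.
\end{corollary}

\section{Future Work}\label{sec:future}

We classified \IM{} and \CT{} for patterns of large minimum degree (connected ones
in the second case), and showed that the hard cases remain hard on proper
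minor-closed classes. We made no attempt to optimize the constant $10^4$, and we
do not know whether the constant $8$ is optimal. What are the smallest degree
bounds for which the two dichotomies hold? A natural test case is $K_t$ minus an
edge. Contraction to this graph is polynomial-time solvable for
$t\leq5$~\cite{BV87,LPW08a,LPW08b} and \NP-complete for $t\geq10$.

It would also be interesting to characterize the minor-closed classes on which
every fixed induced minor can be detected in polynomial time. Our reduction
combines a vortex with an apex vertex, namely $b$. Is the problem tractable on all
classes that exclude an apex graph as a minor?

Finally, the paths problem of Theorem~\ref{thm:far} is polynomial-time solvable on
all graphs when $d=1$~\cite{RS95}. This leaves the case $d=2$ on proper
minor-closed classes, which is discussed in~\cite{ABPT25}. Our reduction does not
apply there, because a guard of length $1$ has no internal vertex that could serve
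as a lock.

\section*{AI disclosure}
The results and the text of this paper were produced by an AI system. The proofs
have not been refereed or formally verified.

\end{document}
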